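\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\title{A short construction of fat minors in finitely presented groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\dist}{d}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{alphtheorem}{Theorem}
\renewcommand{\thealphtheorem}{\Alph{alphtheorem}}
\newtheorem*{mainagain}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
We give a short proof of MacManus's theorem that the asymptotically
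minor-excluded finitely presented groups are exactly the virtually planar
ones. The fat minors come from a single parity argument, and splittings over
two-ended subgroups play no part.
\end{abstract}

\maketitle

\section{Introduction}

A minor of a graph is exhibited by disjoint connected sets joined by disjoint
paths. Asking instead for these pieces to be more than $K$ apart gives the
notion of a \emph{$K$-fat minor}, and a graph which occurs as a $K$-fat minor
for every $K$ is an \emph{asymptotic minor}. Unlike ordinary minors, the
asymptotic minors of a Cayley graph depend only on the group. Georgakopoulos
and Papasoglu proposed that, in the presence of symmetry, planarity is the only
reason for one to be missing.

\begin{conjecture}[{\cite[9.3]{GP}}]
If a connected, locally finite, quasi-transitive graph is not quasi-isometric
to a planar graph, then it has every finite graph as an asymptotic minor.
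\end{conjecture}

MacManus confirmed this for finitely presented groups, in the following form.

\begin{alphtheorem}[{\cite{Mac}}]\label{thm:main}
For a finitely presented group $G$, the following are equivalent.
\begin{enumerate}
\item $G$ is asymptotically minor-excluded.
\item $G$ has a finite-index subgroup with a planar Cayley graph.
\end{enumerate}
\end{alphtheorem}

Condition (2) has since been derived from other hypotheses. Mackay, MacManus
and Spriano \cite{MMS} obtain it for finitely presented groups with a
$k$-planar Cayley graph, and MacManus \cite{Mac26} for finitely generated
groups quasi-isometric to a graph with no infinite clique minor. For
Theorem~\ref{thm:main} itself, we know of no proof besides the original.

That proof contains three constructions of fat minors: for groups with an
infinite descending chain of one-ended subgroups, for groups with a surface
subgroup of infinite index, and for groups with no splitting over a two-ended
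subgroup. The third rests on Papasoglu's splitting theorem \cite{Pap}. The
reduction to these cases uses Dunwoody's accessibility theorem and results of
Bestvina--Feighn, Wise, Wilton and Karrass--Solitar.

Here we give one construction which covers all cases. It needs three
substantial theorems, none of which concerns minors: Dunwoody's accessibility
theorem \cite{Dun}, the quadratic case of Gromov's growth theorem \cite{Gro},
and Bowditch's cohomological criterion for virtual surface groups \cite{Bow}.
The last two are each applied once, to recognise a surface group. Some input of
this kind is to be expected, since Theorem~\ref{thm:main} implies the
quasi-isometric rigidity of surface groups. In \cite{Mac} it enters through
Papasoglu's theorem. No result of \cite{Mac} or \cite{Pap} is used below.

\subsection*{Outline}

Accessibility reduces the problem to a one-ended group $G$ which is not a
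virtual surface group. Let $\cH$ be the second compactly supported mod~$2$
cohomology of its Cayley complex. We find a fat $K_n$ in three steps.
\begin{enumerate}
\item By Bowditch's criterion, non-zero elements of $\cH$ have infinite orbits.
Any finite subspace of $\cH$ therefore has $n$ linearly independent translates.
\item By counting, we find a finite connected subgraph $F$ and $n$ geodesics
leading away from it, whose neighbourhoods carry independent subspaces of
$\cH$.
\item A parity argument shows that any two of these geodesics can be joined,
at a prescribed distance from $F$, by a path which keeps away from the others.
\end{enumerate}
The first two steps occupy Section~\ref{sec:position}, and the third
Section~\ref{sec:fp}.

The shape of the minor, with normal geodesics as branch sets and one edge path
at each of a list of heights, is taken from MacManus's third construction
\cite[\S5]{Mac}. The parity argument adapts the cycle-space proof that
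boundaries are coarsely connected, for which see Tim\'ar \cite{Tim}.
Albrechtsen and Hamann \cite{AH} use such connectivity to build fat grids. The
study of $H^2(G;\F_2G)$ goes back to Farrell \cite{Far}, and unpublished work
of Kleiner also applies it to surface groups and two-ended splittings. What we
add is the use of linear independence in $\cH$ to decide where the branch sets
go.

\section{Preliminaries}

\subsection{Notation and terminology}

Cayley graphs are taken with respect to finite generating sets, and edges have
length one. If $Z$ is a subgraph or a set of vertices of a graph $X$, then
$N_r(Z)$ is the set of vertices at distance at most $r$ from $Z$, and
$X\setminus N_r(Z)$ is the subgraph induced on the other vertices. A geodesic
$\rho:[0,l]\to X$ is \emph{normal} to $Z$ if $\dist(\rho(t),Z)=t$ for all $t$.
Any shortest path from $Z$ to a vertex is normal to $Z$. By the usual
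compactness argument, a Cayley graph of an infinite group contains a
bi-infinite geodesic through the identity.

A \emph{surface group} is the fundamental group of a closed orientable surface
of positive genus, so $\Z^2$ is one. A \emph{virtual surface group} is a group
with a surface subgroup of finite index.

\subsection{Fat and asymptotic minors}\label{sec:minors}

Let $J$ be a finite simple graph. A \emph{$K$-fat $J$-minor} in $X$ consists of
a path-connected \emph{branch set} $U_v$ for each vertex $v$ of $J$, and an
\emph{edge path} $P_e$ from $U_u$ to $U_v$ for each edge $e=uv$. Any two of
these pieces must be at distance greater than $K$, except for the pairs
$U_v,P_e$ with $v\in e$. We call $X$ \emph{asymptotically minor-excluded} if it
has no $K$-fat $J$-minor for some $J$ and $K$. Clearly $J$ may be taken to be a
complete graph $K_n$.

A coarse embedding between Cayley graphs can be made continuous by sending
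edges to geodesics, and it then carries every sufficiently fat $J$-minor to a
$K$-fat one (cf.\ \cite[Obs.~2.4]{GP}). So being asymptotically minor-excluded
is a quasi-isometry invariant of finitely generated groups, and it passes to
finitely generated subgroups.

\subsection{Cochains}

Let $G$ be an infinite group with a fixed finite presentation, whose relators
have length at most $\ell$. Let $Y$ be the universal cover of the presentation
complex. Its $1$-skeleton $X$ is a Cayley graph with vertex set $G$, and we call
its $2$-cells \emph{faces}. A cell \emph{lies in} a set $B\subset G$ if all its
vertices belong to $B$.

All coefficients are in $\F_2$, so a cochain is a set of cells and addition is
symmetric difference. For a set of edges $\beta$ and a closed path $c$, let
$\beta(c)\in\F_2$ be the parity of the number of times $c$ traverses an edge of
$\beta$. The coboundary $\delta\beta$ is the set of faces $f$ with
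$\beta(\partial f)=1$. As $Y$ is simply connected, every closed path is a sum
of face boundaries mod~$2$. Hence
\begin{equation}\label{eq:cocycle}
\delta\beta=0\quad\Longrightarrow\quad
\beta(c)=0\ \text{ for every closed path }c.
\end{equation}

The group $G$ acts linearly, by left translation, on the vector space
\[
\cH:=H^2_c(Y;\F_2)=
\frac{\{\text{finite sets of faces}\}}
{\{\delta\beta:\beta\text{ a finite set of edges}\}}.
\]
For finite $B\subset G$, let $\cH(B)$ consist of the classes $[w]$ such that
$w$ is a set of faces lying in $B$. This is a finite subspace, and
$g\cH(B)=\cH(gB)$.

\begin{lemma}\label{lem:uniform}
For each $D\geq0$ there is an integer $R>D$ with the following property. If
$x\in G$ and $w$ is a set of faces lying in $N_D(x)$ with $[w]=0$, then
$w=\delta\eta$ for some set $\eta$ of edges lying in $N_{R-1}(x)$.
\end{lemma}

\begin{proof}
After translating, $x=1$. There are then finitely many such $w$. Choose a
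finite $\eta$ for each, and take $R$ large enough for all of them.
\end{proof}

\section{Geodesics in general position}\label{sec:position}

The aim of this section is to choose the geodesics which will carry our branch
sets. We keep the notation above, and assume that $G$ is \textbf{one-ended and
not a virtual surface group}.

\subsection{Independent translates}

The assumption on $G$ will be used through the next two theorems. Recall that
finitely presented groups are of type $FP_2$ over every field.

\begin{theorem}[Bowditch \cite{Bow}]\label{thm:bowditch}
Let $\Gamma$ be a group of type $FP_2$ over a field $\F$. If
$H^2(\Gamma;\F\Gamma)$ contains a one-dimensional $\Gamma$-invariant subspace,
then $\Gamma$ is a virtual surface group.
\end{theorem}

\begin{theorem}[Gromov \cite{Gro}, with Bass \cite{Bas}]\label{thm:gromov}
A finitely generated group whose balls of radius $r$ have $O(r^2)$ elements is
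virtually $\Z^d$ for some $d\leq2$.
\end{theorem}

In particular, the ratio $|N_r(1)|/r^2$ is unbounded in $G$. Bowditch's theorem
has the following consequence.

\begin{lemma}\label{lem:orbits}
The stabiliser of each non-zero element of $\cH$ has infinite index in $G$.
\end{lemma}

\begin{proof}
Suppose that a finite-index subgroup $\Gamma$ fixes $[w]\neq0$. Let $z$ be a
finite $2$-cycle of $Y$. Coboundaries vanish on $z$, so $w(z)=(gw)(z)$ for all
$g\in\Gamma$. Since $\Gamma$ is infinite, some $gw$ is disjoint from $z$. Thus
$w$ vanishes on every finite $2$-cycle.

The cellular chain complex $C_2\to C_1\to C_0$ of $Y$ is the start of a free
resolution of $\F_2$ over $\F_2\Gamma$, and these three modules are finitely
generated. Sending a cochain $u$ to the map
$\sigma\mapsto\sum_{g\in\Gamma}u(g^{-1}\sigma)g$ identifies the finite
$i$-cochains with $\Hom_\Gamma(C_i,\F_2\Gamma)$. It therefore identifies
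$H^2(\Gamma;\F_2\Gamma)$, equivariantly, with the space of classes in $\cH$
which vanish on $\ker(C_2\to C_1)$. This space contains the invariant line
$\{0,[w]\}$. By Theorem~\ref{thm:bowditch}, $\Gamma$ and hence $G$ are virtual
surface groups, contrary to assumption.
\end{proof}

We deduce that any $n$ translates of a finite subspace become linearly
independent after a bounded perturbation.

\begin{lemma}\label{lem:perturb}
Let $V\leq\cH$ be a finite subspace and let $n\geq1$. There is a finite set
$A\subset G$ such that, for all $z_1,\ldots,z_n\in G$, one can choose
$y_i\in z_iA$ for which the sum $y_1V+\cdots+y_nV$ is direct.
\end{lemma}

\begin{proof}
We may assume that $V\neq0$. For finite $W\subset\cH\setminus\{0\}$, the set of
$g\in G$ such that $gV$ meets $W$ is a finite union of cosets of stabilisers of
non-zero classes. By B.~H.~Neumann's lemma \cite{Neu}, no group is a finite
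union of cosets of infinite-index subgroups. So Lemma~\ref{lem:orbits} gives a
translate $gV$ which misses $W$. Applying this repeatedly, we obtain a set $A$
of $|V|^n$ elements such that $aV\cap a'V=0$ for all distinct $a,a'\in A$.

Now choose the $y_i$ in order. The space $y_1V+\cdots+y_{i-1}V$ has fewer than
$|A|$ elements, and each non-zero one belongs to $z_iaV$ for at most one
$a\in A$. Hence some $z_iaV$ meets this space only in $0$, and we put
$y_i=z_ia$.
\end{proof}

\subsection{Placing the geodesics}

\begin{definition}[Independent sets]
Finite sets $B_1,\ldots,B_n\subset G$ are \emph{independent} if they are
pairwise disjoint and the sum $\cH(B_1)+\cdots+\cH(B_n)$ is direct.
\end{definition}

Independence is preserved when each $B_i$ is replaced by a subset.

\begin{lemma}[General position lemma]\label{lem:position}
For all integers $n,R\geq1$ there are a finite connected subgraph $F\subset X$
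and geodesic segments $\rho_1,\ldots,\rho_n$ normal to $F$, such that
\begin{enumerate}
\item the $\rho_i$ all end in the same component of $X\setminus N_{2R}(F)$, and
\item the sets $N_R(\rho_1),\ldots,N_R(\rho_n)$ are independent.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a bi-infinite geodesic $\gamma$ with $\gamma(0)=1$, and for each $y\in G$
fix a geodesic $I_y$ from $1$ to $y$. We first find $y_1,\ldots,y_n\in G$ such
that
\begin{itemize}
\item[(a)] $\dist(y_i\gamma,I_{y_j})>22R$ whenever $i\neq j$, and
\item[(b)] the balls $N_{11R}(y_i)$ are independent.
\end{itemize}

Let $A$ be given by Lemma~\ref{lem:perturb} for $V=\cH(N_{11R}(1))$. Say that
$z$ \emph{obstructs} $z'$ if
\[
za\gamma(t)=u\quad\text{for some } a,a'\in A,\ t\in\Z
\text{ and } u\in N_{22R}(I_{z'a'}).
\]
Fix $r\geq1$ and $z'\in N_r(1)$, and count the $z\in N_r(1)$ which obstruct
$z'$. There are $O(r)$ possibilities for $u$. There are also $O(r)$ for $t$,
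because $|t|=\dist(za,u)$. Since $u$, $t$ and $a$ determine $z$, the count is at
most $Cr^2$, where $C$ depends on neither $r$ nor $z'$.

By Theorem~\ref{thm:gromov} we can choose $r$ with $|N_r(1)|>n^2Cr^2$. For a
uniformly random tuple $(z_1,\ldots,z_n)\in N_r(1)^n$, the probability that
$z_i$ obstructs $z_j$ for some $i\neq j$ is then less than $1$. Fix a tuple for
which this does not happen, and take $y_i\in z_iA$ as in
Lemma~\ref{lem:perturb}. Then (a) holds. In particular $\dist(y_i,y_j)>22R$ for
$i\neq j$, and $\cH(N_{11R}(y_i))=y_iV$, so (b) holds too.

Next we claim that, for any $y\in G$, one of the two rays
\[
y\gamma\bigl([5R,\infty)\bigr),\qquad y\gamma\bigl((-\infty,-5R]\bigr)
\]
misses $N_{2R}(I_y)$. If not, there are $s,t\geq5R$ and $u,v\in I_y$ with
$\dist(u,y\gamma(s))\leq2R$ and $\dist(v,y\gamma(-t))\leq2R$. As $I_y$ is a
geodesic ending at $y$, we get
\[
s+t\leq\dist(u,v)+4R=|\dist(u,y)-\dist(v,y)|+4R\leq|s-t|+8R.
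\]
This says that $\min\{s,t\}\leq4R$, a contradiction.

Put $F=I_{y_1}\cup\cdots\cup I_{y_n}$. By the claim and (a), for each $i$ there
is a ray in $X\setminus N_{2R}(F)$ whose first vertex $x_i$ is at distance $5R$
from $y_i$. Since $X$ is one-ended, the $x_i$ belong to a single component of
$X\setminus N_{2R}(F)$. Let $\rho_i$ be a shortest path from $F$ to $x_i$, so
that (1) holds. It has length at most $5R$, because $y_i\in F$. Hence
$N_R(\rho_i)\subset N_{11R}(y_i)$, and (2) follows from (b).
\end{proof}

\section{Finitely presented groups}\label{sec:fp}

It remains to join the geodesics up, and then to pass from one-ended groups to
the general case.

\subsection{Idea of proof}

Consider a level set of the distance from $F$. We try to travel along it from
$\rho_i$ to $\rho_j$ without approaching any other $\rho_k$. The part $\beta$
that we can reach has its coboundary near these other geodesics, which gives a
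linear relation in $\cH$. Independence forces every term of the relation to
vanish, so $\beta$ can be made into a cocycle by a local correction near each
$\rho_k$. A closed path which goes up $\rho_i$ and comes down $\rho_j$ avoids
the corrections. It crosses $\beta$ on the way up, so it must also do so on the
way down.

\subsection{Constructing minors in one-ended groups}

\begin{theorem}\label{thm:one-ended}
A one-ended finitely presented group which is not a virtual surface group has
every finite graph as an asymptotic minor.
\end{theorem}

\begin{proof}
Fix integers $n\geq2$ and $K\geq1$. We construct a $K$-fat $K_n$-minor in $X$.
Put
\[
s=K+2\ell+1,\qquad T=\tbinom n2 s,\qquad D=T+K+\ell.
\]
Take $R>D$ from Lemma~\ref{lem:uniform}, and then $F,\rho_1,\ldots,\rho_n$ from
Lemma~\ref{lem:position}. The \emph{height} of a vertex is its distance from
$F$. The branch sets are
\[
U_i=\rho_i([R,R+T]).
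\]
They are pairwise more than $2R>K$ apart, as the sets $N_R(\rho_i)$ are
disjoint. Assign to the edges $e$ of $K_n$ distinct numbers
$t_e\in\{R,R+s,\ldots,R+T-s\}$. It suffices to find, for each $e=ij$, a path
$P_e$ from $U_i$ to $U_j$ such that
\begin{itemize}
\item[(i)] $\dist(P_e,U_k)>K$ for all $k\neq i,j$, and
\item[(ii)] every vertex of $P_e$ has height within $\ell$ of $t_e$.
\end{itemize}
Indeed, (ii) places distinct edge paths at least $s-2\ell>K$ apart.

Fix $e=ij$, and let $\alpha$ be the finite set of edges of $X$ which join
height $t_e$ to height $t_e+1$. Every closed path crosses $\alpha$ an even
number of times. Each $\rho_k$ contains exactly one edge $\varepsilon_k$ of
$\alpha$, and $\varepsilon_k\subset U_k$. Call a face \emph{bad} if it has a
vertex in $N_K(U_k)$ for some $k\neq i,j$, and \emph{good} otherwise. Declare
two edges of $\alpha$ to be adjacent if they are on the boundary of a common
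good face, and let $\beta\subset\alpha$ be the component of $\varepsilon_i$
under this adjacency.

We claim that $\varepsilon_j\in\beta$. If $f$ is a good face, then $\beta$
contains either none or all of the edges of $\alpha$ on $\partial f$. In both
cases $\beta(\partial f)=0$. So $\delta\beta$ consists of bad faces, and by the
choice of $D$ we can write
\[
\delta\beta=\sum_{k\neq i,j}w_k,
\]
where $w_k$ is a set of faces lying in $N_D(\rho_k(R))\subset N_R(\rho_k)$.
Since $\beta$ is finite, $\sum_k[w_k]=0$ in $\cH$. By independence, every
$[w_k]$ is zero. Lemma~\ref{lem:uniform} now gives $w_k=\delta\eta_k$, where
$\eta_k$ is a set of edges lying in $N_{R-1}(\rho_k(R))$. Thus
\[
\delta\Bigl(\beta+\sum_{k\neq i,j}\eta_k\Bigr)=0.
\]

Let $c$ be a closed path which runs up $\rho_i$, continues through
$X\setminus N_{2R}(F)$ to the end of $\rho_j$, runs down $\rho_j$, and returns
to its start within $F$. For $k\neq i,j$, the ball $N_{R-1}(\rho_k(R))$ misses
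$\rho_i$ and $\rho_j$, and its vertices have heights strictly between $0$ and
$2R$. It is therefore disjoint from $c$, and $\eta_k(c)=0$. It follows from
\eqref{eq:cocycle} that $\beta(c)=0$. But the only edges of $\alpha$ traversed
by $c$ are $\varepsilon_i$ and $\varepsilon_j$, once each, and
$\varepsilon_i\in\beta$. This proves the claim.

Hence $\varepsilon_i$ is joined to $\varepsilon_j$ by a chain of good faces,
each with an edge in $\alpha$, in which consecutive faces share an edge. The
union of their boundaries contains a path $P_e$ from $U_i$ to $U_j$. It
satisfies (i) because the faces are good, and (ii) because each of them has a
vertex of height $t_e$.
\end{proof}

\begin{remark}
Simple connectivity of $Y$ was used only through $H_1(Y;\F_2)=0$. For a group
of type $FP_2$ over $\F_2$, this can be arranged by attaching finitely many
free orbits of faces to a Cayley graph. So Theorem~\ref{thm:one-ended} holds
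for these groups too, with the same proof.
\end{remark}

\subsection{The general case}

The rest of the argument is the standard reduction by accessibility, as in
\cite{Mac}. We include the details.

\begin{mainagain}
For a finitely presented group $G$, the following are equivalent.
\begin{enumerate}
\item $G$ is asymptotically minor-excluded.
\item $G$ has a finite-index subgroup with a planar Cayley graph.
\end{enumerate}
\end{mainagain}

\begin{proof}
A planar graph has no $K_5$-minor, so it does not have $K_5$ as an asymptotic
minor. Since $G$ is quasi-isometric to its finite-index subgroups, (2) implies
(1).

Assume (1). By Dunwoody's theorem \cite{Dun}, $G$ is the fundamental group of a
finite graph of groups in which the edge groups are finite and each vertex
group $G_v$ is finite or one-ended. The $G_v$ are finitely presented, because
$G$ and the edge groups are (see e.g.\ \cite{HW}). They are asymptotically
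minor-excluded by \S\ref{sec:minors}. By Theorem~\ref{thm:one-ended}, each
$G_v$ has a finite-index normal subgroup $S_v$ which is trivial or a surface
group. In particular $S_v$ is torsion-free.

Take a non-empty finite set $\Omega$ whose size is divisible by every index
$|G_v:S_v|$, and let $G_v$ act on $\Omega$ through a free action of $G_v/S_v$.
Each edge group inherits two actions on $\Omega$, one from each end of its
edge. Both are free, as the edge group is finite and the $S_v$ are
torsion-free, so they are conjugate in $\Sym(\Omega)$. Conjugate the actions of
the $G_v$ one at a time so that they agree along the edges of a spanning tree,
and send the stable letter of each remaining edge to a conjugating permutation.
This defines a homomorphism $G\to\Sym(\Omega)$, whose kernel $\Gamma$ has
finite index and satisfies $\Gamma\cap G_v=S_v$.

Now $\Gamma$ acts cocompactly on the Bass--Serre tree, with trivial edge
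stabilisers and with vertex stabilisers conjugate to the $S_v$. So $\Gamma$ is
a free product of finitely many surface groups and copies of $\Z$. The standard
Cayley graph of each factor is planar. With respect to the union of the
standard generating sets, the Cayley graph of $\Gamma$ is a tree of copies of
these graphs glued at cut vertices, and so it is planar as well.
\end{proof}

\end{document}
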